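\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Esp}{\mathfrak{E}}
\newcommand{\Psp}{\mathfrak{P}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Linear relations between face and flag numbers\\ of levels in arbitrary arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
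\maketitle

\begin{abstract}
We study face numbers of levels in arrangements of $n$ hemispheres in $S^d$ that need not be in general position. For simple arrangements, all linear relations between these numbers were determined by Streltsova and Wagner. We remove the general position hypothesis and show that, for $n\geq d+3$, the only relations that remain are antipodal symmetries and explicit relations of Euler type. We also treat pointed configurations, which correspond to arbitrary point sets in $\R^d$.

More generally, we determine all linear relations between the numbers of \emph{flags} of faces with prescribed dimensions, levels, and multiplicities, for all $n>d$ and every degree of genericity. The linear span of the flag vectors has a basis indexed by lattice paths with steps $(1,0)$, $(0,1)$, and $(j,k)$ with $j,k$ odd. The flag vector of every loopless oriented matroid is an integer affine combination of flag vectors of realizable ones.

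The main tool is a formula that expresses all these numbers through three invariants of minors: the loop, the coloop, and the odd--even invariant.
\end{abstract}

\section{Introduction}

Three classical theorems describe the linear relations in the face enumeration of convex polytopes. For simple polytopes, they are generated by the Dehn--Sommerville relations. For arbitrary polytopes, only the Euler relation remains \cite[Chs.~8--9]{Gr}. For flags of faces of arbitrary polytopes, the answer is given by the relations of Bayer and Billera~\cite{BB}. A polytope is the $0$-level of an arrangement, and each of the three questions can be asked for all levels at once.

Dehn--Sommerville relations for levels were found by Mulmuley~\cite{Mu} and by Linhart, Yang, and Philipp~\cite{LYP}. Streltsova and Wagner~\cite{SW} determined all linear relations for simple arrangements, answering a question of Andrzejak and Welzl~\cite{AW}. Closely related results for uniform oriented matroids had been obtained by Lawrence~\cite{La}. This settles the first question. Here we answer the other two.

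\subsection{Levels in Arrangements without General Position}

Throughout, $r=d+1\geq1$ and $m=n-r\geq 0$. A \emph{configuration} is a sequence $V=(v_1,\dots,v_n)$ of nonzero vectors that span $\R^r$. It defines the arrangement of the hemispheres $\{x\in S^d\colon\langle v_i,x\rangle>0\}$. For $S\subseteq[n]$, let $\rk S$ be the rank of the vectors indexed by $S$, and let $\nul S=|S|-\rk S$ be their \emph{nullity}.

The \emph{covectors} of $V$ are the sign vectors $F=(\sgn\langle v_i,x\rangle)_{i\in[n]}$ with $x\in\R^r$. We write $F_+,F_0,F_-$ for the sets of positions of the three signs. The nonzero covectors are the \emph{faces} of the arrangement. A face $F$ has \emph{codimension} $\rk F_0$, \emph{multiplicity} $|F_0|$, and \emph{level} $|F_-|$. We call $V$ \emph{pointed} if $(+,\dots,+)$ is a covector. Pointed configurations correspond to sequences of points that affinely span $\R^d$.

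\begin{definition}[$\ell$-generic configurations, $f$-matrix]
For $1\leq\ell\leq r$, a configuration is \emph{$\ell$-generic} if any $\ell$ of its vectors are linearly independent. The \emph{$f$-matrix} of $V$ consists of the numbers $f_{s,t}$ of faces of codimension $s$ and level $t$, for $0\leq s\leq d$ and $0\leq t\leq n-s$.
\end{definition}

Every configuration is $1$-generic. Being $2$-generic means that the great spheres (or the points) are distinct, and being $r$-generic means general position.

\begin{theorem}[Streltsova and Wagner \cite{SW}]\label{thm:SW}
The $f$-matrices of the $r$-generic configurations span an affine space of dimension $\floor{\frac{r+1}2}\floor{\frac{m+1}2}$. For pointed $r$-generic configurations, the dimension is $\floor{\frac{r-1}2}\floor{\frac{m+1}2}$.
\end{theorem}

They also parametrize both spaces by their \emph{$g$-matrix}. Our first result treats arbitrary arrangements, with or without repeated great spheres.

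\begin{theorem}\label{thm:f}
Let $\ell\in\{1,2\}$ and $\ell<r\leq n-2$. The affine span of the $f$-matrices of the $\ell$-generic configurations of $n$ vectors in $\R^r$ is the solution set of
\begin{gather}
f_{s,t}=f_{s,n-s-t}\qquad(0\leq s<\ell,\ 0\leq t\leq n-s),\label{eq:sym}\\
\sum_{s,t}(-1)^sf_{s,t}=1+(-1)^d,\qquad
\sum_{s,t}(-1)^s\binom tb f_{s,t}=\binom nb\quad(1\leq b\leq\ell).\label{eq:mom}
\end{gather}
For pointed $\ell$-generic configurations, it is the solution set of \eqref{eq:sym} and
\begin{equation}\label{eq:lev}
\sum_s(-1)^sf_{s,t}=\delta_{t,n}+(-1)^d\delta_{t,0}\qquad(0\leq t\leq n).
\end{equation}
\end{theorem}

For instance, for $n\geq d+3$ distinct points spanning $\R^d$, $d\geq2$, the numbers $f_{s,t}$ with $s\geq2$ satisfy no affine relation at all. The bound on $n$ is needed: four distinct points spanning the plane have only three combinatorial types, so their numbers $f_{2,0},f_{2,1},f_{2,2}$ do satisfy a relation.

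We deduce Theorem~\ref{thm:f} from a finer result, which records multiplicities and covers all $\ell<r$. The \emph{face polynomial} of $V$ is the following sum over all covectors:
\begin{equation}\label{eq:P}
P_V=\sum_F\alpha^{\rk F_0}\beta^{\nul F_0}x^{|F_+|}y^{|F_-|}
=\alpha^r\beta^m+\sum_{i=0}^{r-1}\sum_{j=0}^m\alpha^i\beta^jP_{i,j}(x,y).
\end{equation}
Here $P_{i,j}$ is homogeneous of degree $n-i-j$.

\begin{theorem}\label{thm:P}
Let $1\leq\ell<r\leq n-2$. The affine span of the face polynomials of the $\ell$-generic configurations consists of all polynomials $P(\alpha,\beta,x,y)$ of the form on the right of \eqref{eq:P} such that
\begin{enumerate}
\item[\textup{(R1)}] $P_{i,j}=0$ if $i<\ell$ and $j>0$, and each $P_{i,m}$ is a multiple of $(x+y)^{r-i}$;
\item[\textup{(R2)}] $P$ is symmetric in $x$ and $y$;
\item[\textup{(R3)}] $P(-1,1,1+X,1+Y)-(1+X+Y)^n$ has no terms of degree at most $\ell$.
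\end{enumerate}
For pointed $\ell$-generic configurations, the only additional condition is
\begin{enumerate}
\item[\textup{(R4)}] $P(-x,x,x,y)=y^n$.
\end{enumerate}
\end{theorem}

\subsection{Flags, Lattice Paths, and Oriented Matroids}

Write $F\leq G$ if $F_+\subseteq G_+$ and $F_-\subseteq G_-$. A \emph{flag} is a nonempty chain $F^1<\dots<F^p$ of faces. Its \emph{type} lists the codimension, multiplicity, and level of each member. The \emph{flag vector} $\Phi(V)$ lists the number of flags of each type. These notions, and those above, make sense for every oriented matroid; \emph{pointed} then means acyclic.

\begin{definition}[Admissible paths]\label{def:paths}
Consider lattice paths from $(0,0)$ to $(r,m)$ with steps $(1,0)$, $(0,1)$, and $(j,k)$ for odd $j,k\geq1$. Let $D_\ell(r,m)$ be the number of paths whose first non-horizontal step, if there is one, ends at abscissa at least $\ell$. Let $D^0_\ell(r,m)$ be the number of those for which, in addition, this step is not of the form $(1,k)$.
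\end{definition}

\begin{theorem}\label{thm:flags}
Let $1\leq\ell\leq r\leq n$.
\begin{enumerate}
\item The flag vectors of the $\ell$-generic configurations of $n$ vectors in $\R^r$ span an affine space of dimension $D_\ell(r,m)-1$. For pointed configurations, the dimension is $D^0_\ell(r,m)-1$.
\item The flag vector of every $\ell$-generic oriented matroid of rank $r$ on $n$ elements is an integer affine combination of flag vectors of $\ell$-generic configurations. If the oriented matroid is pointed, the configurations can be chosen pointed.
\end{enumerate}
\end{theorem}

The relations themselves are given in Theorem~\ref{thm:ideal}. For arbitrary arrangements, counting paths gives
\[
\sum_{r,m}D_1(r,m)\,a^rb^m=\frac{1-b}{1-a-b-\dfrac{ab}{(1-a^2)(1-b^2)}}.
\]
For $D_1^0$, subtract $ab/((1-a)(1-b^2))$ from the numerator. At the other extreme, $D_r(r,m)-1$ and $D^0_r(r,m)-1$ are the dimensions in Theorem~\ref{thm:SW}. Our lower bound builds on the analysis of mutations in \cite{SW}.

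\begin{remark}\label{rem:OM}
By Part~2, Theorems~\ref{thm:SW}, \ref{thm:f}, and \ref{thm:P} hold unchanged for oriented matroids, and so does every linear congruence that is valid for configurations. The same is true for the numbers of dependency patterns (Remark~\ref{rem:dual}). For $\ell=r$, this is the extension anticipated in \cite{SW}. Its unpointed case should be credited to Lawrence~\cite{La}, who determined the affine spans of the Radon catalogs and of the total polynomials of uniform oriented matroids.
\end{remark}

\begin{remark}
Without levels, flag enumeration in arrangements depends only on the underlying matroid; see Billera, Ehrenborg, and Readdy~\cite{BER}. Counting flags of flats by size is equivalent to Derksen's $\mathcal G$-invariant \cite{BK}, whose span has a basis of nested matroids \cite{DF}. This corresponds to the paths with steps $(1,0)$ and $(0,1)$ only. From Crapo and Schmitt we take the algebra generated by a loop and a coloop, its triangular pairing with nested matroids \cite{CS1}, and the free product \cite{CS2}. The idea of using Euler relations to eliminate generators of even rank comes from \cite{BL,ABS}. The new ingredient is that levels are accounted for by one further generator for each pair of odd numbers.
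\end{remark}

Section~\ref{sec:conv} contains background on oriented matroids and convolution. In Section~\ref{sec:words}, we expand flag numbers in words and describe the relations. We prove Theorem~\ref{thm:flags} in Section~\ref{sec:flags}, and Theorems~\ref{thm:f} and~\ref{thm:P} in Section~\ref{sec:faces}. Appendix~\ref{app} treats individual flags in place of their numbers.

\section{Oriented Matroids, Convolution, and Euler Relations}\label{sec:conv}

We use the following standard facts \cite[Chs.~3--4]{OM} about an oriented matroid $M$ on a set $E$. The covectors are closed under negation and composition and satisfy the elimination axiom. Their zero sets are the flats. The covectors of the restriction $M|S$ are the restrictions $F|_S$, and those of the contraction $M/S$ correspond to the covectors that vanish on $S$.

By a \emph{tope} we mean a covector without zero entries. Thus, there are no topes if $M$ has a loop, and there is one if $E=\emptyset$. The face lattice is Eulerian, so every tope $T$ of a nonempty oriented matroid satisfies
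\begin{equation}\label{eq:eulerian}
\sum_{F\leq T}(-1)^{\rk F_0}=0,
\end{equation}
where $F$ ranges over covectors, including zero.

\begin{lemma}\label{lem:euler}
Let $S\subseteq E$ and $\sigma\in\{+,-\}^S$. The sum of $(-1)^{\rk F_0}$ over all covectors $F$ with $F|_S=\sigma$ equals $1$ if $\sigma$ is a tope of $M|S$, and $0$ otherwise.
\end{lemma}

\begin{proof}
By induction, it suffices to show that for every covector $G$ of $M|(E\setminus e)$, the sum over its extensions to $M$ is $(-1)^{\rk G_0}$. If $e$ lies in the closure of $G_0$, the only extension is $(G,0)$, and its zero set has the same rank. Otherwise, $G_0$ is the zero set of a covector $H$ of $M$. If $(G,0)$ is a covector, composition with $\pm H$ yields $(G,+)$ and $(G,-)$. Conversely, these two yield $(G,0)$ by elimination. Hence there is either one extension, with zero set $G_0$, or there are three, whose zero sets have ranks $\rk G_0$, $\rk G_0$, and $\rk G_0+1$.
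\end{proof}

The \emph{bidegree} of $M$ is $(\rk E,\nul E)$. An \emph{invariant} is a function on isomorphism classes of oriented matroids, with real or polynomial values. It has bidegree $(i,j)$ if it vanishes on the oriented matroids of all other bidegrees. The \emph{convolution}
\[
(\phi\psi)(M)=\sum_{S\subseteq E}\phi(M|S)\,\psi(M/S)
\]
is associative and adds bidegrees. Its unit $1$ is the indicator of the empty oriented matroid. Power series in an invariant that vanishes on the empty oriented matroid are well defined.

Let $\kappa$ and $\lambda$ be the indicators of the single coloop and the single loop, and let $\zeta_{i,j}$ be the indicator of bidegree $(i,j)$. Summing over all orderings of $E$ gives
\begin{equation}\label{eq:zeta}
\zeta(a,b):=\sum_{i,j}a^ib^j\zeta_{i,j}=\exp(a\kappa+b\lambda).
\end{equation}
Let $\tau_{i,j,t}$ be the invariant of bidegree $(i,j)$ that counts topes of level $t$, and put $\tau(x,y)=\sum x^{i+j-t}y^t\tau_{i,j,t}$. The covectors with zero set $S$ correspond to the topes of $M/S$. Therefore the face polynomial is the invariant $\zeta(\alpha,\beta)\tau(x,y)$.

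\begin{lemma}\label{lem:shift}
$\zeta(-z,z)\,\tau(z+X,z+Y)=\tau(X,Y)\,\zeta(z,z)$.
\end{lemma}

\begin{proof}
The value of the left side at $M$ is
\[
\sum_F(-1)^{\rk F_0}z^{|F_0|}(z+X)^{|F_+|}(z+Y)^{|F_-|}
=\sum_{S\subseteq E}\ \sum_{\sigma\in\{+,-\}^S}z^{|E\setminus S|}X^{|\sigma_+|}Y^{|\sigma_-|}\sum_{F|_S=\sigma}(-1)^{\rk F_0}.
\]
Now apply Lemma~\ref{lem:euler}.
\end{proof}

\begin{lemma}\label{lem:products}
Every flag number is a product of some $\zeta_{i,j}$ and some invariants $\tau_{i',j',t}$. Conversely, every nonempty product of invariants $\tau_{i,j,t}$ with $i\geq1$ is a flag number.
\end{lemma}

\begin{proof}
For a covector $F$, restriction to $F_0$ is a bijection from the covectors $G\geq F$ to the covectors of $M|F_0$; it is surjective by composition with $F$. Hence the flags with zero sets $S_p\subsetneq\dots\subsetneq S_1\subsetneq S_0=E$ correspond to the choices of one tope in each minor $(M|S_{q-1})/S_q$. Prescribing the type amounts to prescribing the bidegrees of $M|S_p$ and of these minors, and the levels of the topes. The factor $\zeta_{i,j}$ accounts for $M|S_p$ and equals $1$ when $S_p=\emptyset$.
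\end{proof}

\section{The Odd--Even Invariant and the Algebra of Words}\label{sec:words}

\subsection{The Generators}

Let $\theta=\tau(1,-1)$ be the number of topes of even level minus the number of topes of odd level. Up to sign, this is Lawrence's \emph{odd--even invariant}; see \cite{KL}.

\begin{lemma}\label{lem:omega}
There are invariants $\omega_{j,k}$ of bidegree $(j,k)$, for odd $j,k\geq1$, whose sum $\omega$ satisfies
\[
\theta=(1+\omega)(1-\omega)^{-1}=1+2\sum_{p\geq1}\omega^p.
\]
\end{lemma}

\begin{proof}
Define $\omega=(\theta-1)(\theta+1)^{-1}$, a power series in $\theta-1$. By antipodal symmetry, $\theta$ vanishes when $|E|$ is odd, and hence so does $\omega$. Let $\phi\mapsto\bar\phi$ be the algebra automorphism that multiplies by $(-1)^{\rk E}$. For nonempty $M$, the bijection in Lemma~\ref{lem:products} and \eqref{eq:eulerian} give
\[
(\bar\theta\theta)(M)=\sum_T(-1)^{|T_-|}\sum_{F\leq T}(-1)^{\rk F_0}=0.
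\]
Thus $\bar\theta=\theta^{-1}$, and so $\bar\omega=-\omega$. Therefore $\omega$ is supported on odd rank and even size.
\end{proof}

From now on, we write $x=c+u$ and $y=c-u$, and we put $\omega(u)=\sum u^{j+k}\omega_{j,k}$. By \eqref{eq:zeta}, the inverse of $\zeta(-c,c)$ is $\zeta(c,-c)$. Lemma~\ref{lem:shift} with $(z,X,Y)=(c,u,-u)$ now gives the formula on which the rest of the paper is based:
\begin{equation}\label{eq:master}
\tau(x,y)=\zeta(c,-c)\Bigl(1+2\sum_{p\geq1}\omega(u)^p\Bigr)\zeta(c,c).
\end{equation}

Let $\A$ be the free associative real algebra on the \emph{letters} $\kappa$, $\lambda$, and $\omega_{j,k}$ ($j,k$ odd), of bidegrees $(1,0)$, $(0,1)$, and $(j,k)$. We call the two components of the bidegree of a word its \emph{rank} and \emph{nullity}, and their sum its \emph{size} $|w|$. The words of bidegree $(r,m)$ are the lattice paths in Definition~\ref{def:paths}. They span a space $\A_{r,m}$.

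Every element of $\A$ can be evaluated as an invariant. We use \eqref{eq:zeta} and \eqref{eq:master} to regard $\zeta_{i,j}$ and $\tau_{i,j,t}$ as elements of $\A$. By Lemma~\ref{lem:products}, every flag number in bidegree $(r,m)$ then becomes an explicit element of $\A_{r,m}$.

\begin{remark}\label{rem:dual}
The same holds for the numbers $f^*_{s,t}$ of dependency patterns in \cite{SW}. Let $\tau^*(x,y)$ enumerate the dependency patterns (vectors of the oriented matroid) of full support, with constant term $1$. By the Farkas property and orthogonality \cite[Sec.~3.4]{OM}, every $\sigma\in\{+,-\}^E$ splits, for a unique $S$, into such a pattern of $M|S$ and a tope of $M/S$. Hence $\tau^*(x,y)=\zeta(x+y,x+y)\tau(x,y)^{-1}$, and $\tau^*(x,y)\zeta(1,1)$ enumerates all dependency patterns, including zero. The proof of Theorem~\ref{thm:flags}(2) applies to all elements of $\A_{r,m}$ simultaneously, so it covers these numbers.
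\end{remark}

\subsection{The Relations}

The \emph{head} of a word that is not a power of $\kappa$ is its prefix $\kappa^iz$, where $z$ is the first letter other than $\kappa$. For $j\geq1$ and odd $k\geq 1$, define
\[
\rho_{j,k}=\sum_{\substack{j'\leq j,\ k'\leq k\\ j',k'\text{ odd}}}\zeta_{j-j',k-k'}\,\omega_{j',k'}\ -\ \zeta_{j,k}\ \in\A.
\]
We fix $1\leq\ell\leq r$ and treat two cases in parallel.
\begin{itemize}
\item In the \emph{general case}, $\V$ is the set of $\ell$-generic configurations of bidegree $(r,m)$, and $\J$ is the right ideal of $\A$ generated by the heads of rank less than $\ell$. A word is \emph{admissible} if it does not have such a head.
\item In the \emph{pointed case}, $\V$ contains only the pointed configurations, and $\J$ has all $\rho_{j,k}$ as additional generators. An \emph{admissible} word must in addition not have a head of the form $\kappa^i\omega_{1,k}$.
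\end{itemize}
The number $D$ of admissible words of bidegree $(r,m)$ is $D_\ell(r,m)$ or $D^0_\ell(r,m)$, respectively.

\begin{lemma}\label{lem:vanish}
The elements of $\J$ vanish on all $\ell$-generic oriented matroids in the general case, and on all pointed ones in the pointed case.
\end{lemma}

\begin{proof}
A word with a head of rank less than $\ell$ can be nonzero on $M$ only if $M$ has a dependent set of rank less than $\ell$.

Restrictions of pointed oriented matroids are pointed, so the invariants that vanish on all of them form a right ideal. This ideal contains
\[
\tau(2,0)-\zeta(2,2)=\zeta(1,-1)\,\theta\,\zeta(1,1)-\zeta(2,2).
\]
Multiplying on the right by $\zeta(-1,-1)(1-\omega)$ gives $\zeta(1,-1)(1+\omega)-\zeta(1,1)(1-\omega)$. For odd $k$, its component of bidegree $(j,k)$ is $2\rho_{j,k}$.
\end{proof}

\begin{theorem}\label{thm:ideal}
In both cases, an element of $\A_{r,m}$ vanishes on $\V$ if and only if it lies in $\J$. The admissible words form a basis of $\A_{r,m}$ modulo $\J$, and the flag numbers span this quotient.
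\end{theorem}

Thus, a linear relation between flag numbers holds exactly if its expansion by \eqref{eq:master} lies in $\J$. A constant term is represented by a multiple of $\zeta_{r,m}$.

\section{The Spaces Spanned by Flag Vectors}\label{sec:flags}

In this section, we prove Theorems~\ref{thm:flags} and~\ref{thm:ideal}.

\subsection{Profiles and Blocks}

The \emph{profile} of a word of bidegree $(r,m)$ is the nondecreasing function $h$ on $\{0,\dots,r\}$ for which $h(i)$ is the largest nullity of a prefix of rank at most $i$. We order profiles pointwise. A profile is \emph{admissible} if $h(i)=0$ for $i<\ell$, which means that the word has no head of rank less than $\ell$.

Let $h$ be admissible, let $R_1<\dots<R_p$ be the positions at which it increases, and let $R_0=0$. Put
\[
r_q=R_q-R_{q-1},\qquad m_q=h(R_q)-h(R_{q-1}),\qquad e=r-R_p.
\]
A path with profile $h$ passes through all points $(R_q,h(R_q))$. Between two consecutive ones, it gains no height at abscissas smaller than $R_q$. Hence the words with profile $h$ are exactly the words $b_1\cdots b_p\kappa^e$ in which $b_q$ is a \emph{block} of bidegree $(r_q,m_q)$, that is,
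\[
b_q=\kappa^{r_q}\lambda^{m_q}\qquad\text{or}\qquad b_q=\kappa^{r_q-j}\omega_{j,k}\lambda^{m_q-k}.
\]
The number of blocks of bidegree $(a,b)$, and the number of those without a letter $\omega_{1,k}$, are
\[
N(a,b)=1+\floor*{\tfrac{a+1}2}\floor*{\tfrac{b+1}2}\qquad\text{and}\qquad
N^0(a,b)=1+\floor*{\tfrac{a-1}2}\floor*{\tfrac{b+1}2}.
\]
So there are $\prod_qN(r_q,m_q)$ admissible words with profile $h$, where the first factor is replaced by $N^0(r_1,m_1)$ in the pointed case.

\begin{lemma}\label{lem:upper}
The admissible words span $\A_{r,m}$ modulo $\J$.
\end{lemma}

\begin{proof}
Only the pointed case needs an argument. A word $w=\kappa^{j-1}\omega_{1,k}w'$ with $j\geq\ell$ has a nonzero coefficient in $\rho_{j,k}w'\in\J$. Let $vw'$ be another word in this element. Its profile agrees with that of $w$ at all $i\geq j$, and the profile of $w$ vanishes at all $i<j$. So either $vw'$ has a strictly larger profile than $w$, or $v$ is a block. In the second case, $v$ is $\kappa^j\lambda^k$ or $\kappa^{j-j'}\omega_{j',k}$ with $j'\geq3$, and $vw'$ is admissible. The lemma follows by downward induction on the profile.
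\end{proof}

\subsection{Nested Configurations}

Let $h$ be an admissible profile, and let $V_q$ be a configuration of bidegree $(r_q,m_q)$ in general position, for $1\leq q\leq p$. Form a block upper triangular matrix whose diagonal blocks are $V_1,\dots,V_p$ and the $e\times e$ identity matrix, and choose the entries above these blocks generically. We call its columns a \emph{nested configuration} $V=[V_1,\dots,V_p]$ with profile $h$.

Let $Z_q$ index the columns of the first $q$ blocks, with $Z_0=\emptyset$. Then $Z_q$ has rank $R_q$ and nullity $h(R_q)$, and $(V|Z_q)/Z_{q-1}=V_q$. If $V_1$ is pointed, we choose the first $r_1$ coordinates of all later columns in an open halfspace that contains $V_1$, so that $V$ is pointed.

\begin{lemma}\label{lem:nested}
Every circuit of $V$ is a spanning subset of some $Z_q$. In particular, $V$ is $\ell$-generic. Every $S\subseteq[n]$ satisfies $\nul S\leq h(\rk S)$, and $Z_q$ is the only set of rank $R_q$ and nullity $h(R_q)$.
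\end{lemma}

\begin{proof}
The last $e$ columns are coloops. We claim that a set $I$ is independent if $|I\cap Z_q|\leq R_q$ for all $q$. Suppose that $I\cap Z_{q-1}$ is independent. Any $r_q$ columns of block $q$ are independent modulo the span $\R^{R_{q-1}}$ of $Z_{q-1}$. If $I$ has more columns in this block, reduce the further ones by the first $r_q$. This gives generic vectors in $\R^{R_{q-1}}$, which are independent together with $I\cap Z_{q-1}$ because $|I\cap Z_q|-r_q\leq R_{q-1}$. The claim follows by induction.

A circuit $C$ therefore has $|C\cap Z_q|>R_q$ for some $q$. By minimality, $C\subseteq Z_q$ and $\rk C=R_q$.

Let $S$ be dependent, let $S'$ be the union of its circuits, and let $q$ be the largest index that occurs for them. Then $S'\subseteq Z_q$, $\rk S\geq\rk S'=R_q$, and $\nul S=\nul S'\leq h(R_q)\leq h(\rk S)$. If $S$ has rank $R_{q'}$ and nullity $h(R_{q'})$, these inequalities force $q=q'$. Then $S=S'=Z_q$ by cardinality.
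\end{proof}

We extend invariants linearly to formal combinations of oriented matroids.

\begin{lemma}\label{lem:block}
Let $a,b\geq1$ and $N=N(a,b)$. There are integer-valued $\phi_1,\dots,\phi_N\in\A_{a,b}$ and integer combinations $\mu_1,\dots,\mu_N$ of configurations of bidegree $(a,b)$ in general position such that $\det[\phi_i(\mu_{i'})]=\pm1$. The same holds for pointed configurations with $N=N^0(a,b)$. On configurations in general position, each $\phi_i$ agrees with a linear combination of products of invariants $\tau_{i',j',t}$ with $i'\geq 1$.
\end{lemma}

\begin{proof}
We use the following results of \cite[Secs.~3.1 and~4]{SW}. For all $0\leq j<a/2$ and $0\leq k<b/2$, there are configurations $V,W$ of bidegree $(a,b)$ in general position that differ by a mutation of type $(j,k)$. If $j\geq1$, both can be chosen pointed. They satisfy
\[
\sum_{s,t}\bigl(f_{s,t}(W)-f_{s,t}(V)\bigr)X^sY^t=(Y^k-Y^{b-k})\bigl[(1+X)^{a-j}(X+Y)^j-(1+X)^j(X+Y)^{a-j}\bigr].
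\]
If we order monomials first by their degree in $Y$ and then by their degree in $X$, the lowest term on the right is $X^jY^k$.

For the $\mu_i$, take one (pointed) configuration and these differences $W-V$. For the $\phi_i$, take $\zeta_{a,b}$ and the elements $\zeta_{j,0}\tau_{a-j,b,k}$, which equal $f_{j,k}$ in general position. In the pointed case, use only $j\geq1$. The resulting matrix is unitriangular.

Finally, $\zeta_{j,0}=\tau_{1,0,0}^j/j!$. In general position, the number of topes depends only on $a$ and $b$, so $\zeta_{a,b}$ agrees with a multiple of $\sum_t\tau_{a,b,t}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:flags} and~\ref{thm:ideal}]
For each admissible profile $h$, apply Lemma~\ref{lem:block} to every $(r_q,m_q)$. In the pointed case, use the pointed version for $q=1$. Form all products and all nested combinations
\[
\phi=\phi^{(1)}_{i_1}\cdots\phi^{(p)}_{i_p}\,\zeta_{e,0},\qquad
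\mu=[\mu^{(1)}_{i_1},\dots,\mu^{(p)}_{i_p}],
\]
where the bracket is expanded multilinearly. Over all $h$, this gives $D$ integer-valued elements $\phi\in\A_{r,m}$ and $D$ integer combinations $\mu$ of members of $\V$.

If $\phi$ belongs to $h$, its value is a sum over chains of sets with ranks $R_q$ and nullities $h(R_q)$. By Lemma~\ref{lem:nested}, it vanishes on a nested configuration with profile $h'$ unless $h\leq h'$. If $h=h'$, only the chain of the $Z_q$ contributes, and the value is $\prod_q\phi^{(q)}_{i_q}(V_q)$. Hence the $D\times D$ matrix $[\phi(\mu)]$ is block triangular, and its diagonal blocks are Kronecker products of the matrices in Lemma~\ref{lem:block}. Its determinant is $\pm1$.

So $\A_{r,m}$ induces a space of functions on $\V$ of dimension at least $D$. By Lemmas~\ref{lem:vanish} and~\ref{lem:upper}, the dimension is exactly $D$ and the kernel is $\J\cap\A_{r,m}$. Both the admissible words and the products $\phi$ are bases modulo $\J$.

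The triangularity argument used only the bidegrees of the factors and their values in general position. We may therefore replace the factors as in the last sentence of Lemma~\ref{lem:block}. By Lemma~\ref{lem:products}, we obtain a basis that consists of combinations of flag numbers. This proves Theorem~\ref{thm:ideal}. In particular, the constant $\zeta_{r,m}$ is a combination of flag numbers on $\V$. Thus, the flag vectors span a linear space of dimension $D$ and an affine space of dimension $D-1$.

Now let $M$ be an $\ell$-generic (pointed) oriented matroid of bidegree $(r,m)$. The values $\phi(M)$ are integers, so there is an integer combination $\nu$ of the $\mu$ with $\phi(\nu)=\phi(M)$ for all $\phi$. By Lemma~\ref{lem:vanish}, every element of $\A_{r,m}$ takes the same value on $\nu$ and on $M$. Hence $\Phi(\nu)=\Phi(M)$. Evaluating $\zeta_{r,m}$ shows that the coefficients of $\nu$ sum to $1$.
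\end{proof}

\section{The Spaces Spanned by Face Polynomials and $f$-Matrices}\label{sec:faces}

\subsection{Face Polynomials}

We prove Theorem~\ref{thm:P}. Let $\ell<r$ and $m\geq2$. Let $\Psp$ be the linear span of the $P_V$ with $V\in\V$. Let $\Esp$ be the linear span of the affine space described in the theorem, including (R4) in the pointed case. Thus, in $\Esp$ the term $\alpha^r\beta^m$ has an arbitrary coefficient, which also multiplies $(1+X+Y)^n$ in (R3) and $y^n$ in (R4). We have to show that $\Psp=\Esp$.

The inclusion $\Psp\subseteq\Esp$ is quickly checked. Condition (R1) holds because dependent sets have rank at least $\ell$, and contracting a set of nullity $m$ leaves only coloops. Condition (R2) is antipodal symmetry. By Lemma~\ref{lem:shift},
\[
P_V(-z,z,z+X,z+Y)=\sum_{S\subseteq[n]}z^{n-|S|}\,\tau(X,Y)(V|S).
\]
For $|S|\leq\ell$, the last factor is $(X+Y)^{|S|}$, which gives (R3). If $V$ is pointed and $X=0$, it is $Y^{|S|}$ for all $S$, which gives (R4).

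For the converse, expand $\zeta(\alpha,\beta)\tau(x,y)=\sum_wP_w\,w$ in words. By Theorem~\ref{thm:ideal}, every linear form $\chi$ on $\A_{r,m}$ that vanishes on $\J$ is a linear combination of evaluations at members of $\V$. For such a form,
\begin{equation}\label{eq:chi}
P_\chi:=\sum_w\chi(w)P_w\in\Psp.
\end{equation}
We denote by $\delta_w$ the form that extracts the coefficient of $w$.

Suppose that $w$ contains a letter $\omega_{j,k}$. By \eqref{eq:master}, $P_w=0$ unless $w=vov'$, where $v,v'$ are words in $\kappa,\lambda$ and $o$ is a word in the $\omega_{j,k}$. In that case,
\begin{equation}\label{eq:Pw}
P_w=\frac{2}{|v'|!}\,Q_v\,u^{|o|}c^{|v'|},
\end{equation}
where $Q_v$ is the coefficient of $v$ in $\zeta(\alpha,\beta)\zeta(c,-c)$. Put $\xi=\alpha+c$. By \eqref{eq:zeta}, we have $Q_{\kappa^i}=\xi^i/i!$, and the terms of $Q_{\kappa^i\lambda^j}$ that involve $\beta$ are nonzero multiples of $\alpha^i\beta^{j'}c^{j-j'}$ for $1\leq j'\leq j$.

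\begin{lemma}\label{lem:step1}
If $P\in\Esp$ is divisible by $u$ and does not involve $\beta$, then $P\in\Psp$.
\end{lemma}

\begin{proof}
By (R2), $P$ is a polynomial in $\xi$, $u^2$, and $c$, of degree less than $r$ in $\xi$. The substitution in (R3) reads $\xi=(X+Y)/2$, $u=(X-Y)/2$, $c=1+\xi$. So every term of $P$ has degree greater than $\ell$ in $(\xi,u)$. Hence $P$ is a combination of the monomials
\[
B_{i,q}=\xi^iu^{2q}c^{n-i-2q},\qquad 0\leq i<r,\quad q\geq1,\quad \ell<i+2q\leq n.
\]
In the pointed case, (R4) says that $P$ vanishes for $\xi=-u$. Then, for each value of $i+2q$, the coefficients of $P$ sum to zero. So $P$ is a combination of the differences $B_{i,q}-B_{i-2,q+1}$ with $i\geq2$.

Fix $(i,q)$ and consider the integers $j$ with
\[
\max(1,\ \ell-i,\ 2q-m)\leq j\leq\min(r-i,\ 2q-1).
\]
Each lower bound is at most each upper bound, so such integers exist. If one of them is odd, put $o=\omega_{j,2q-j}$. Otherwise, there is just one and it is even. Since $\ell<r$, it equals both $r-i$ and $2q-m$. Then $m$ is even, and we put $o=\omega_{r-i-1,m-1}\omega_{1,1}$.

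In either case, we can append letters $\kappa,\lambda$ to $\kappa^io$ to get a word $w=\kappa^i\omega_{j,k}w'$ of bidegree $(r,m)$ with $i+j\geq\ell$. By \eqref{eq:Pw}, $i!\,P_w=C\,B_{i,q}$ for a constant $C\neq0$. In the general case, $\delta_w$ vanishes on $\J$, and we are done by \eqref{eq:chi}.

In the pointed case, let $i\geq2$ and put
\[
\tilde w=\kappa^{i-2}\omega_{j+2,k}w',\qquad \chi=i!\,\delta_w-(i-2)!\,\delta_{\tilde w}.
\]
The form $\chi$ vanishes on words with a head of rank less than $\ell$. In a product $\rho_{a,b}w''$ with a word $w''$, every word whose head does not end in $\lambda$ has a head of bidegree $(a,b)$. So $w$ and $\tilde w$ occur only in $\rho_{i+j,k}w'$, where their coefficients are $1/i!$ and $1/(i-2)!$. Hence $\chi$ vanishes on $\J$, and $P_\chi=C(B_{i,q}-B_{i-2,q+1})$ lies in $\Psp$.
\end{proof}

\begin{lemma}\label{lem:step2}
If $P\in\Esp$ is divisible by $u$, then $P\in\Psp$.
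\end{lemma}

\begin{proof}
By (R1) and (R2), the terms of $P$ that involve $\beta$ are multiples of
\[
\alpha^i\beta^ju^{2q}c^{n-i-j-2q},\qquad \ell\leq i<r,\quad 1\leq j<m,\quad 2\leq 2q\leq n-i-j.
\]
Given such a term, write $2q=a+b$ with $1\leq a\leq r-i$ and $1\leq b\leq m-j$. Put $o=\omega_{a,b}$ if $a,b$ are odd, and $o=\omega_{a-1,b-1}\omega_{1,1}$ if they are even. Append letters $\kappa,\lambda$ to $\kappa^i\lambda^jo$ to get a word $w$ of bidegree $(r,m)$. It is admissible in both cases.

Let $\chi$ be the coordinate of $w$ in the basis of admissible words modulo $\J$. Apart from $w$, the form $\chi$ can be nonzero only on words with a head $\kappa^{i'}\omega_{1,k}$. By \eqref{eq:Pw}, their polynomials are divisible by $u$ and do not involve $\beta$. Thus $P_\chi\in\Psp$ is divisible by $u$. Its terms that involve $\beta$ are a nonzero multiple of the given term and terms of lower degree in $\beta$. By subtracting such polynomials, we reduce to Lemma~\ref{lem:step1}.
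\end{proof}

Together with Lemma~\ref{lem:step2}, the next lemma completes the proof of Theorem~\ref{thm:P}.

\begin{lemma}\label{lem:step3}
For every $P\in\Esp$, there is an element of $\Psp$ that agrees with $P$ for $u=0$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to consider $\hat P=P(\alpha,\beta,1,1)$. Negating vectors does not change $\hat P_V$, and it can make any configuration pointed. So we may ignore pointedness.

For $\ell\leq i<r$ and $1\leq j\leq m$, take a nested configuration whose first block has bidegree $(i,j)$. By Lemma~\ref{lem:nested}, all its dependent flats contain the flat $Z_1$. So $\alpha^i\beta^j$ occurs in $\hat P_V$ and divides all terms that involve $\beta$. In general position, the only such term is $\alpha^r\beta^m$. By triangularity, we may therefore assume that $\hat P$ does not involve $\beta$. Then $\hat P$ has degree less than $r$, and (R3) with $X=Y$ shows that it is divisible by $(\alpha+1)^{\ell+1}$. The space of these polynomials has the basis
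\[
(\alpha+1)^{a-1}(\alpha+2)^{r-a},\qquad \ell+2\leq a\leq r.
\]
Adding a coloop multiplies $\hat P_V$ by $\alpha+2$. Hence it suffices to obtain $(\alpha+1)^{a-1}$ from $(a-2)$-generic configurations of bidegree $(a,m)$. By the divisibility just noted, applied with $a$ and $a-2$ in place of $r$ and $\ell$, any nonzero combination that does not involve $\beta$ will do.

We use five nested configurations, which are generic except for the following flats. The first has none. The second has a hyperplane with $a$ elements. The third has a hyperplane $H$ with $a+1$ elements. The fourth has a flat $L$ of rank $a-2$ with $a-1$ elements. The fifth has both $L$ and $H$, with $L\subset H$. These exist because $m\geq2$.

Let $H_j$ be the number of hyperplanes of nullity $j$. Let $G$ be the number of hyperplanes that contain $L$, or $0$ if there is no $L$. The terms of $\hat P_V$ that involve $\beta$ are
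\[
\alpha^a\beta^m+2\alpha^{a-1}(H_1\beta+H_2\beta^2)+2G\alpha^{a-2}\beta,
\]
and the coefficient of $\alpha^{a-1}$ is $2H_0$. Put $\Delta=H_0+aH_1+\binom{a+1}2H_2-\binom{a+m}{a-1}$. The first three summands count the pairs of a hyperplane and a subset of it with $a-1$ elements. Every such subset other than $L$ lies in exactly one hyperplane. So $\Delta=G-1$ if $L$ is present, and $\Delta=0$ otherwise. The vectors $(1,H_1,H_2,G,\Delta)$ of the five configurations are the rows of
\[
\begin{pmatrix}
1&0&0&0&0\\
1&1&0&0&0\\
1&0&1&0&0\\
1&m+1&0&m+1&m\\
1&m-1&1&m&m-1
\end{pmatrix}.
\]
The determinant is $-1$. Hence some combination of the rows is $(0,0,0,0,1)$. The corresponding polynomial does not involve $\beta$, and its coefficient of $\alpha^{a-1}$ is $2$.
\end{proof}

\subsection{The $f$-Matrix}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
The number $f_{s,t}$ is the coefficient of $\alpha^sy^t$ in $P_V(\alpha,1,1,y)$. The relations \eqref{eq:sym}, \eqref{eq:mom}, and \eqref{eq:lev} follow from (R1) and (R2), from (R3) with $X=0$, and from (R4), respectively.

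Conversely, suppose that $\Lambda=\sum a_s(t)f_{s,t}$ is constant on $\V$. We show that $\Lambda$ is a combination of the linear parts of the listed relations. Let $U$ be the space of polynomials of the form \eqref{eq:P}, without the term $\alpha^r\beta^m$, that satisfy (R1) and (R2). By Theorem~\ref{thm:P}, the form $\Lambda$ agrees on $U$ with a combination of the linear parts of (R3) and, in the pointed case, of (R4). The latter are the left sides of \eqref{eq:lev}. The former are
\[
\Lambda_{b',b}\colon\ \alpha^s\beta^jx^py^t\mapsto(-1)^s\binom p{b'}\binom tb,\qquad b'+b\leq\ell.
\]
On $U$, we have $\Lambda_{b',b}=\Lambda_{b,b'}$, and the $\Lambda_{0,b}$ are the left sides of \eqref{eq:mom}. Since $\ell\leq2$, we may subtract listed relations and assume that $\Lambda=\eta\Lambda_{1,1}$ on $U$ for some $\eta\in\R$. Thus,
\begin{equation}\label{eq:lines}
a_s(p)+a_s(t)=2\eta(-1)^spt\qquad\text{whenever }\alpha^s\beta^j(x^py^t+x^ty^p)\in U.
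\end{equation}

For $s=d$, this applies whenever $1\leq p+t\leq m+1$, and $m+1\geq 3$. The pairs $(0,1)$ and $(0,2)$ give $a_d(1)=a_d(2)$. The pairs $(1,1)$ and $(1,2)$ then give $\eta=0$.

For $s\geq\ell$, \eqref{eq:lines} applies with $j=0$ and with $j=1$. So $a_s$ changes sign under both reflections $t\mapsto n-s-t$ and $t\mapsto n-s-1-t$. It is therefore constant, and hence zero. For $s<\ell$, the case $j=0$ shows that $\sum_ta_s(t)f_{s,t}$ is a combination of the relations \eqref{eq:sym}.
\end{proof}

The two reflections also justify the example after Theorem~\ref{thm:f}. Let $\ell=2$, and suppose that a combination of \eqref{eq:sym} and \eqref{eq:lev} involves no $f_{0,t}$ and no $f_{1,t}$. Then the coefficients of the equations \eqref{eq:lev} change sign under $t\mapsto n-t$ and under $t\mapsto n-1-t$. Hence they vanish, and the combination is trivial.

\appendix
\section{Relations between Individual Flags}\label{app}

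The method also applies when flags are not grouped by type, and hence to any way of weighting or coloring the hemispheres. For an oriented matroid $M$ on $[n]$, let $\Psi(M)$ have one coordinate for each chain of sign vectors with a list of codimensions. The coordinate is $1$ if the chain is a flag of $M$ with these codimensions, and $0$ otherwise. Put
\[
K(a,b)=1+\sum_{\substack{j\leq a,\ k\leq b\\ j,k\text{ odd}}}\frac{(a+b)!}{(a-j)!\,(j+k)!\,(b-k)!},\qquad
K^0(a,b)=K(a,b)-\sum_{\substack{1\leq k\leq b\\ k\text{ odd}}}\binom{a+b}{a+k}.
\]

\begin{theorem}
The linear span of the vectors $\Psi(V)$ with $V\in\V$ has dimension
\[
\sum_h\frac{n!}{e!\,\prod_q(r_q+m_q)!}\prod_qK(r_q,m_q),
\]
where $h$ ranges over the admissible profiles. In the pointed case, the first factor $K$ is replaced by $K^0$. The span contains $\Psi(M)$ for every $\ell$-generic (pointed) oriented matroid $M$ of rank $r$ on $[n]$.
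\end{theorem}

For $\ell=r$, compare Lawrence's result on total polynomials \cite{La}.

\begin{proof}
A \emph{labeled word} is a word with an ordered partition of the ground set that gives each letter a part of the corresponding size. It stands for the corresponding summand of the convolution. The proof of \eqref{eq:master} works with $c=1$ and a separate variable $u_i$ for each element. The products $\prod_i(1+u_iT_i)$, $T\in\{\pm1\}^E$, are linearly independent. So the indicator of each tope, and hence each coordinate of $\Psi$, is a combination of labeled words. Words whose profile is not admissible vanish.

\emph{Upper bound.} Fix $h$ and the ground sets of the blocks, and work modulo labeled words of larger profile. The order within a run of letters $\kappa$, or of letters $\lambda$, does not affect the value. So a labeled block of bidegree $(a,b)$ can be written as $\kappa_I\lambda_L$ or $\kappa_I\omega_S\lambda_L$. There are $K(a,b)-1$ blocks of the second kind.

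The constant function of bidegree $(a,b)$ on $I\cup L$ is a component of $\prod_i(\kappa_i+\lambda_i)$, where we list $I$ first. The only block in this component is $\kappa_I\lambda_L$. Hence all blocks of the first kind are congruent to the constant.

In the pointed case, take a subset $U$ of the first block with $|U|=a+k$ and $k$ odd, and let $L$ be its complement in the block. The relation $\rho_{a,k}$ on $U$, multiplied by $\lambda_L$, shows that $\sum_{I\sqcup S=U}\kappa_I\omega_S\lambda_L$ is congruent to the constant. Different sets $U$ involve different blocks, so $K^0(a,b)$ generators suffice. Thus the stated dimension is an upper bound, even for oriented matroids.

\emph{Lower bound.} In general position, a product of two or more letters $\omega_{j,k}$ vanishes, so $\kappa_I\omega_S\lambda_L$ is half of $\theta_{I,S}:=\theta((V/I)|S)$. By Lemma~\ref{lem:euler}, $\theta_{I,S}$ is then a combination of face indicators, which are products of tope indicators of minors. The same is true for the constant. We can therefore repeat the triangularity argument of Section~\ref{sec:flags}. By Lemma~\ref{lem:nested}, it also separates different choices of ground sets for the same profile. It remains to show that $1$ and the $\theta_{I,S}$ span a space of dimension at least $K(a,b)$ on configurations of bidegree $(a,b)$ in general position, and at least $K^0(a,b)$ on pointed ones.

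Suppose that $\sum\gamma_{I,S}\theta_{I,S}$ is constant. A mutation at a set $R$ of size $a$ creates the faces of two simplicial topes $\pm\sigma$ and destroys those of $\pm\sigma'$, where $\sigma'$ differs from $\sigma$ exactly on $R$ \cite[Sec.~3.1]{SW}. Apply this to the restriction to $I\cup S$. The value of $\theta_{I,S}$ changes only if $I\subseteq R\subseteq I\cup S$. In that case $|S\cap R|$ is odd, and the change is $4\sigma_S$, where $\sigma_S=\prod_{i\in S}\sigma_i$. Hence
\[
\sum_{I\subseteq R\subseteq I\cup S}\gamma_{I,S}\,\sigma_S=0.
\]
In this sum, $S$ determines $I=R\setminus S$. Every pair $(R,\sigma)$ occurs, by relabeling and negating vectors. The characters $\sigma_S$ are linearly independent, so all $\gamma_{I,S}$ vanish.

Among pointed configurations, every $\sigma$ that is not constant on $R$ occurs. To see this, place the points of $R$ in an affine hyperplane with Radon partition $\sigma|_R$, and place the other points generically on the sides prescribed by $\sigma$. Fix $U\supset R$ with $|U\setminus R|$ odd, and write $\gamma_I=\gamma_{I,U\setminus I}$. Varying $\sigma$ outside $R$ shows that the odd function $\sum_{I\subseteq R}\gamma_I\sigma_{R\setminus I}$ on $\{\pm1\}^R$ is supported on the two constant vectors. So its coefficients are all equal.

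Thus $\gamma_I=\gamma_{I'}$ whenever $|I\cup I'|\leq a$. Exchanging one element and removing two elements are moves of this kind, and they connect all $I\subset U$ for which $a-|I|$ is positive and odd. Hence $\gamma_{I,S}$ depends only on $I\cup S$, and there are at most $K(a,b)-K^0(a,b)$ independent relations.
\end{proof}

\end{document}
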